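\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\EE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Carriers of critical LQG]{An integral test for carriers of the critical Liouville Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dichotomy of Biskup, Gufler and Louidor for the Hausdorff measure of sets that carry the critical Liouville Quantum Gravity. The proof applies to every gauge function~$\phi$. If $\int^\infty t^{-3/2}\log(1/\phi(\e^{-t}))\dd t$ diverges, some carrier has zero $\phi$-Hausdorff measure; otherwise every set of positive mass has infinite $\phi$-Hausdorff measure. Only first and second moments of the circle-average approximation are used. The test also shows that a growth condition which enters the original proof cannot be left out of the original statement.
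\end{abstract}

\maketitle

\section{Introduction and results}

The subject of this note is the size of the sets on which the critical Liouville Quantum Gravity (cLQG) lives. Let $h$ be the Continuum Gaussian Free Field (CGFF) with zero boundary values in a planar domain~$D$, normalized so that its covariance behaves as $\log(1/|x-y|)$ near the diagonal. For $0<\alpha<2$, the formal measure $\e^{\alpha h(x)}\dd x$ is defined by the theory of Kahane~\cite{Kahane}; see also Duplantier and Sheffield~\cite{DS}. The cLQG, written~$Z^D$, corresponds to $\alpha=2$. It was constructed by Duplantier, Rhodes, Sheffield and Vargas~\cite{DRSV1,DRSV2}. Junnila and Saksman~\cite{JS} and Powell~\cite{Powell} showed that it does not depend on the regularization, and Biskup and Louidor~\cite{BL} identified it in the extrema of the discrete free field.

A \emph{carrier} of a measure is a Borel set whose complement is null. Barral, Kupiainen, Nikula, Saksman and Webb~\cite{BKNSW} found carriers of dimension zero for a critical chaos on the line. For the cLQG, Biskup, Gufler and Louidor~\cite{BGL} obtained a sharp dichotomy in terms of gauge functions. Their proof goes through the lattice field and relies on the limit law of its near-maxima, its concentric decomposition and ballot theorems for it. Our aim is to prove the dichotomy directly from the definition of~$Z^D$.

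\subsection{Main results}
A \emph{gauge function} is a continuous non-decreasing map $\phi\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at zero. The Hausdorff measure $\HH^\phi(A)$ is the limit as $\delta\downarrow0$ of the infimum of $\sum_i\phi(\diam O_i)$ over countable covers of~$A$ by non-empty open sets~$O_i$ of diameter at most~$\delta$. Since this depends only on~$\phi$ near zero, we always replace $\phi$ by $\min\{\phi,1\}$. Set
\begin{equation}
g(t):=\log\frac1{\phi(\e^{-t})}\qquad\text{and}\qquad \JJ_\phi:=\int_1^\infty \frac{g(t)}{t^{3/2}}\dd t .
\end{equation}
The function $g$ is continuous, non-negative, non-decreasing and unbounded. As in~\cite{BGL}, let $\mathfrak D$ be the class of bounded open subsets of~$\R^2$ whose boundary has finitely many connected components, all of positive diameter.

\begin{theorem}[Integral test]\label{thm-main}
Let $D\in\mathfrak D$ and let $\phi$ be a gauge function. Then, almost surely:
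\begin{enumerate}
\item If $\JJ_\phi<\infty$, every Borel set $A\subseteq D$ with $Z^D(A)>0$ has $\HH^\phi(A)=\infty$.
\item If $\JJ_\phi=\infty$, then $Z^D$ has a carrier $A\subseteq D$ with $\HH^\phi(A)=0$.
\end{enumerate}
\end{theorem}

Taking $g(t)=\sqrt t$ gives a carrier of Hausdorff dimension zero, which is \cite[Corollary~1.2]{BGL}. The main theorem of~\cite{BGL} concerns a particular family of gauges. Call $\psi\colon(0,\infty)\to(0,\infty)$ \emph{admissible} if it is bounded, continuous and decreasing, and $\gamma(t):=\sqrt{1+t}\,\psi(t)$ tends to infinity. For such~$\psi$ and $r<1$, put
\begin{equation}\label{E:psi}
\II_\psi:=\int_1^\infty\frac{\psi(t)}t\dd t\qquad\text{and}\qquad\phi(r):=\int_{\log(1/r)}^\infty\e^{-\gamma(t)}\dd t .
\end{equation}

\begin{corollary}[The dichotomy of \cite{BGL}]\label{cor-BGL}
Let $\psi$ be admissible and let $\phi$ be as in \eqref{E:psi}.
\begin{enumerate}
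\item If $\II_\psi<\infty$, the conclusion of Theorem~\ref{thm-main}(1) holds.
\item If $\II_\psi=\infty$ and
\begin{equation}\label{E:growth}
\gamma(t)\ge t^\eta\quad\text{for some $\eta>0$ and all large $t$},
\end{equation}
the conclusion of Theorem~\ref{thm-main}(2) holds.
\end{enumerate}
\end{corollary}

Condition \eqref{E:growth} is not listed in \cite[Theorem~1.1]{BGL}, but it is a hypothesis of \cite[Proposition~2.3]{BGL}, from which that theorem is derived. Without it, part~(2) is false:

\begin{proposition}\label{prop-example}
There is an admissible $\psi$ with $\II_\psi=\infty$ for which $\phi$ in \eqref{E:psi} is finite and, almost surely, every carrier of~$Z^D$ has infinite $\HH^\phi$-measure.
\end{proposition}

The two conclusions of Theorem~\ref{thm-main} exclude each other. That theorem therefore yields the assertion of \cite[Theorem~1.1]{BGL} for every $\psi$ for which the assertion is true, whether or not \eqref{E:growth} holds.

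\subsection{Comments on earlier work}
The criterion $\II_\psi<\infty$ appeared before~\cite{BGL} in the work of Buraczewski, Dyszewski and Kolesko~\cite{BDK} on critical Mandelbrot cascades. Both papers determine the decay of the mass of small balls around a typical point, by comparison with a conditioned random walk or a Bessel process. We know of no proof of the dichotomy for the cLQG other than that of~\cite{BGL}.

The tools used below are not new. Truncation by a linear barrier, and the resulting Bessel process, were brought to critical chaos from branching random walks in~\cite{DRSV1}. Discarding atypical points to make a second moment finite is the method of Berestycki~\cite{Berestycki}, used at criticality by Powell~\cite{Powell}. Closest to our proof of part~(1) is Lacoin~\cite{Lacoin2}, who truncates along a general lower envelope of the Bessel process in order to construct critical chaos over singular reference measures. The last step of that proof is a form of Frostman's energy method. The covering in part~(2) is of the kind used for thick points by Hu, Miller and Peres~\cite{HMP}. Lemma~\ref{lemma-barrier} is a known bound (compare \cite[Proposition~2.4]{Lacoin1}), which we prove for completeness.

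\subsection{Main steps and outline}
What shortens the proof is that we never study the $Z^D$-mass of balls around a typical point. Seen from such a point, the deficit $2t-h_t$ of the circle average at radius~$\e^{-t}$ is essentially a three-dimensional Bessel process, and $\JJ_\phi$ decides whether this process keeps returning below multiples of~$g$. If it does, a first moment shows that the discs where this happens form a cheap cover. If it does not, a second moment shows that the approximating measures have bounded energy once a small part is removed. Powers of~$t$ are absorbed by the lower envelope~$t^{1/4}$, so crude bounds suffice. In the unit disc, the only property of the cLQG that we use is its definition as a limit.

Section~\ref{sec-2} reduces all results to a proposition about the unit disc. Section~\ref{sec-3} sets up the circle averages and the Bessel process. The proposition is proved in Section~\ref{sec-4} from two lemmas, whose proofs are in Section~\ref{sec-5}.

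\section{Reduction to a key proposition}\label{sec-2}

\subsection{Key proposition}
Let $B(x,r)$ denote the open Euclidean disc. Write $\D:=B(0,1)$, $V:=B(0,1/2)$, $K:=\overline V$ and $Z:=Z^\D$.

\begin{proposition}\label{prop-key}
For each gauge function $\phi$, almost surely:
\begin{enumerate}
\item If $\JJ_\phi<\infty$, then $Z(A)=0$ for all Borel $A\subseteq V$ with $\HH^\phi(A)<\infty$.
\item If $\JJ_\phi=\infty$, there is a Borel set $A\subseteq V$ with $Z(V\smallsetminus A)=0$ and $\HH^\phi(A)=0$.
\end{enumerate}
\end{proposition}

\subsection{Proof of the main results from Proposition~\ref{prop-key}}
We recall three standard facts about the cLQG from \cite[Section~2]{BL}. First, $Z^D$ is a.s.\ a finite non-zero measure concentrated on~$D$. Second (the Gibbs--Markov property), if $U$ is a disc with $\overline U\subseteq D$, the restriction of $Z^D$ to~$U$ has the law of $\e^{\Phi}Z^U$ for a random harmonic function~$\Phi$ on~$U$. Third (scaling), $Z^U$ has the law of a constant multiple of the image of~$Z^\D$ under the dilation and shift that map $\D$ onto~$U$.

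\begin{proof}[Proof of Theorem~\ref{thm-main}]
The statements in Proposition~\ref{prop-key} involve only the null sets of~$Z$, so they survive multiplication by a positive density. A dilation by~$\rho$ replaces $\phi$ by $\phi(\rho\,\cdot)$, which shifts the argument of~$g$ and does not affect the finiteness of~$\JJ_\phi$. Hence the proposition holds with $Z^D$ in place of~$Z$ and $B(z,\rho/2)$ in place of~$V$ whenever $\overline{B(z,\rho)}\subseteq D$. Countably many of the discs $B(z,\rho/2)$ cover~$D$. A set of positive mass has positive mass in one of them, which gives~(1). For~(2), take the union of the sets provided by the proposition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-BGL}]
If the integral defining $\phi$ diverges, then (1) is trivial and \eqref{E:growth} fails. So assume that $\phi$ is finite, and hence a gauge function near zero. As $\psi$ decreases, $\gamma\le2\gamma(t)$ on $[t,t+1]$. Thus $\phi(\e^{-t})\ge\e^{-2\gamma(t)}$, that is,
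\begin{equation}\label{E:g-gamma}
g(t)\le2\gamma(t).
\end{equation}
Therefore $\II_\psi<\infty$ implies $\JJ_\phi<\infty$, proving~(1).

For (2), take $\eta<1$ in \eqref{E:growth} and set $a(t):=\sqrt t\,\psi(t^{1/\eta})$. For large~$t$ we have $\gamma(s)\ge a(t)$ for all $s\ge t$. Indeed, this follows from the monotonicity of~$\psi$ when $s\le t^{1/\eta}$, and from $\gamma(s)\ge s^\eta\ge t$ otherwise. Hence, for large~$t$,
\[
\phi(\e^{-t})\le\e^{-a(t)/2}\int_t^\infty\e^{-s^\eta/2}\dd s\le\e^{-a(t)/2}.
\]
Since $\int_1^\infty a(t)t^{-3/2}\dd t=\eta\,\II_\psi=\infty$, we get $\JJ_\phi=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-example}]
Let $t_1:=\e^{12}$ and $\log t_{k+1}:=\sqrt{t_k}/\log t_k$, and note that $t_{k+1}\ge t_k^2$. The function $\ell(t):=2t^{-1/2}\log t$ is convex and strictly decreasing on $[t_1,\infty)$. Let $\psi$ be its piecewise linear interpolation at the points~$t_k$, continued linearly to $(0,t_1]$. By convexity $\gamma(t)\ge2\log t$ for $t\ge t_1$, so $\psi$ is admissible and $\phi$ is finite. As $\psi\ge\ell(t_k)/2$ on $[t_k,t_{k+1}/2]$,
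\[
\int_{t_k}^{t_{k+1}}\frac{\psi(t)}t\dd t\ge\frac{\log t_k}{\sqrt{t_k}}\,\log\frac{t_{k+1}}{2t_k}\underset{k\to\infty}\longrightarrow1,
\]
and so $\II_\psi=\infty$. On the other hand, \eqref{E:g-gamma} gives $g\le g(t_{k+1})\le5\log t_{k+1}$ on $[t_k,t_{k+1}]$, whence
\[
\int_{t_k}^{t_{k+1}}\frac{g(t)}{t^{3/2}}\dd t\le\frac{10\log t_{k+1}}{\sqrt{t_k}}=\frac{10}{\log t_k}.
\]
This is summable in $k$. So $\JJ_\phi<\infty$ and Theorem~\ref{thm-main}(1) applies.
\end{proof}

\section{Brownian representation}\label{sec-3}

\subsection{Two inputs}
Identify $\R^2$ with~$\mathbb C$ and let $h$ be the CGFF in~$\D$, whose covariance is $\log(|1-x\bar y|/|x-y|)$. For $|x|+\e^{-t}<1$, let $h_t(x)$ be the average of~$h$ over $\partial B(x,\e^{-t})$. We use a version that is jointly continuous in $(t,x)$; see \cite[Proposition~3.1]{DS}. The variance of $h_t(x)$ is $\sigma_t(x):=t+\log(1-|x|^2)$. The following is the circle-average case of \cite[Theorem~1.1]{Powell} and may be taken as the definition of~$Z$. (Other normalizations in the literature differ from it by a positive deterministic density, which is immaterial here.)

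\begin{theorem}[Construction of the cLQG]\label{thm-construction}
For each $\chi\in C_{\mathrm c}(\D)$,
\begin{equation}\label{E:def-Z}
\int\chi(x)\bigl(2\sigma_t(x)-h_t(x)\bigr)\e^{2h_t(x)-2\sigma_t(x)}\dd x\underset{t\to\infty}\longrightarrow\int\chi\dd Z\quad\text{in probability}.
\end{equation}
\end{theorem}

Under $P^y$, let $R$ be a three-dimensional Bessel process started at~$y$, that is, the modulus of a Brownian motion in~$\R^3$.

\begin{theorem}[Dvoretzky and Erd\H os]\label{thm-DE}
Let $f\ge0$ be non-decreasing and unbounded, and let $y\ge0$. Then, $P^y$-a.s., $\liminf_{t\to\infty}R_t/f(t)$ is infinite if $\int^\infty f(t)t^{-3/2}\dd t<\infty$, and is zero otherwise.
\end{theorem}

This test goes back to~\cite{DE}; the above form is \cite[Theorem~3.22]{MP}. The starting point plays no role because $f$ tends to infinity.

\subsection{A scale-invariant field}
Let $H(x):=\sum_{k\ge1}k^{-1/2}\operatorname{Re}(\zeta_kx^k)$, where the real and imaginary parts of the~$\zeta_k$ are independent standard normals, independent of~$h$. Then $H$ is harmonic in~$\D$ and has covariance $-\log|1-x\bar y|$. So $h+H$ has covariance $\log(1/|x-y|)$, and its circle averages are
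\[
X_t(x):=h_t(x)+H(x),\qquad t\ge1,\quad |x|+\e^{-t}<1.
\]
The average of $\log(1/|u-v|)$ over $u\in\partial B(x,\e^{-t})$ is $\min\{t,\log(1/|x-v|)\}$. Therefore
\begin{equation}\label{E:cov}
E\bigl[X_t(x)X_s(y)\bigr]=\text{the average of }\min\Bigl\{t,\log\frac1{|x-v|}\Bigr\}\text{ over }v\in\partial B(y,\e^{-s}).
\end{equation}
So that time starts at zero, for $x\in K$ and $t\in[0,1)$ we set $X_t(x):=tX_1(x)+\beta_t$, where $\beta$ is an independent standard Brownian bridge.

\begin{lemma}\label{lemma-field}
Let $x,y,z\in K$ and $n\ge1$.
\begin{enumerate}
\item[(a)] $(X_t(x))_{t\ge0}$ is a standard Brownian motion.
\item[(b)] If $|x-y|\ge2\e^{-n}$, then $(X_t(x)-X_n(x))_{t\ge n}$, $(X_t(y)-X_n(y))_{t\ge n}$ and the pair $(X_n(x),X_n(y))$ are mutually independent.
\item[(c)] The random variable
\[
\Delta_{n,z}:=\max\bigl\{X_{n+t}(z+\e^{-n}w)-X_n(z)\colon w\in K,\ t\in[1,2]\bigr\}
\]
is independent of $(X_s(z))_{s\le n}$ and has the law of $\Delta:=\max_{w\in K,\,t\in[1,2]}X_t(w)$. Moreover, $E\e^{\lambda|\Delta|}<\infty$ for all $\lambda>0$.
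\end{enumerate}
\end{lemma}

\begin{proof}
The processes are jointly Gaussian, so it suffices to inspect \eqref{E:cov}. For $x=y$ it gives $\min\{s,t\}$, proving~(a). It also shows that, for $t\ge n$, the increment $X_t(x)-X_n(x)$ is uncorrelated with the average over any circle that avoids $B(x,\e^{-n})$. This and symmetry prove~(b).

The circles that define $X_{n+t}(z+\e^{-n}w)$ in~(c) lie in $B(z,\e^{-n})$, so these averages have covariance~$s$ with~$X_s(z)$ for $1\le s\le n$. Subtracting $X_n(z)$ thus makes them independent of $(X_s(z))_{s\le n}$ and lowers their mutual covariances by~$n$. Shrinking space by~$\e^{-n}$ raises the kernel $\log(1/|u-v|)$ by exactly~$n$, and so $\Delta_{n,z}$ has the law of~$\Delta$. Finally, by Fernique's theorem, the supremum norm of a continuous Gaussian process on a compact set has Gaussian tails.
\end{proof}

\subsection{Truncated measures}
Fix an integer $b\ge1$. From now on, $C$ stands for finite constants that may depend only on~$b$. For $x\in K$ define
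\[
Y_t(x):=b+2t-X_t(x),\qquad W_T(x):=Y_T(x)\,\e^{2X_T(x)-2T}\,1_{\{Y_t(x)>0\text{ for all }t\le T\}},
\]
let $\mu_T(\mathrm dx):=1_K(x)W_T(x)\dd x$, and consider the event
\[
\Omega_b:=\Bigl\{\max_K|H|\le b\Bigr\}\cap\bigl\{Y_t(x)>0\text{ for all }x\in K,\ t\ge0\bigr\}.
\]

\begin{lemma}\label{lemma-dom}
There is a deterministic sequence $\T$ of integers tending to infinity such that, a.s.\ on~$\Omega_b$, simultaneously for all open $O\subseteq V$,
\[
Z(O)\le C\liminf_{T\in\T}\mu_T(O).
\]
\end{lemma}

\begin{proof}
On~$K$ we have $T-1\le\sigma_T\le T$. So, on $\Omega_b$, we have $2\sigma_T-h_T\le Y_T$ and the density in \eqref{E:def-Z} at time~$T$ is at most $\e^{2b+2}W_T$. Pick a countable family of non-negative functions in $C_{\mathrm c}(V)$ such that the indicator of every open $O\subseteq V$ is an increasing limit of its members. By a diagonal argument, \eqref{E:def-Z} holds a.s.\ along some sequence~$\T$ for the whole family. For a member $\chi\le1_O$ this gives $\int\chi\dd Z\le\e^{2b+2}\liminf_{T\in\T}\mu_T(O)$. Now let $\chi\uparrow1_O$.
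\end{proof}

Next let $B$ be a standard Brownian motion and put $Y_t:=y+2t-B_t$ with $y>0$. By Girsanov's theorem, the weight $\e^{2B_T-2T}$ turns $(Y_t)_{t\le T}$ into a Brownian motion started at~$y$. The process $R$ is the Doob transform, by the function $u\mapsto u$, of Brownian motion killed at zero. Thus, for every Borel set~$\mathcal A$ of paths on $[0,T]$,
\begin{equation}\label{E:Doob}
E\Bigl[Y_T\,\e^{2B_T-2T}\,;\ \min_{t\le T}Y_t>0,\ Y\in\mathcal A\Bigr]=y\,P^y(R\in\mathcal A).
\end{equation}
By Lemma~\ref{lemma-field}(a) and Fubini's theorem, it follows that
\begin{equation}\label{E:one-point}
E\,\mu_T\bigl(\{x\in K\colon Y_\cdot(x)\in\mathcal A\}\bigr)\le C\,P^b(R\in\mathcal A).
\end{equation}

Finally, for each integer $n\ge1$ fix a set $\Lambda_n\subseteq K$ of $O(\e^{2n})$ points such that the discs $B(z,\e^{-n}/2)$, $z\in\Lambda_n$, cover~$K$. By the definition of~$\Delta_{n,z}$,
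\begin{equation}\label{E:cell}
Y_t(x)\ge Y_n(z)-\Delta_{n,z}\qquad\text{for }x\in K\cap B(z,\e^{-n}/2)\text{ and }t\in[n+1,n+2].
\end{equation}

\section{Proof of the key proposition}\label{sec-4}

\subsection{Two lemmas}
We need two more estimates. Both are proved in Section~\ref{sec-5}.

\begin{lemma}[Barrier]\label{lemma-barrier}
$P(\Omega_b)\to1$ as $b\to\infty$.
\end{lemma}

\begin{lemma}[Two-point bound]\label{lemma-two}
Let $1\le n\le T$ and $x,y\in K$, and suppose that $|x-y|\ge2\e^{-n}$ or $n=T$. Then, for all $a\ge0$,
\[
E\bigl[W_T(x)W_T(y)\,;\ Y_n(y)\ge a\bigr]\le C\sqrt n\,\e^{2n-a}.
\]
\end{lemma}

By Lemma~\ref{lemma-barrier}, it is enough to prove Proposition~\ref{prop-key} a.s.\ on~$\Omega_b$ for each fixed~$b$.

\subsection{The convergent case}

\begin{proof}[Proof of Proposition~\ref{prop-key}(1)]
Put $f(t):=2g(t)+t^{1/4}$. For integers $1\le m\le T$ let
\[
G_{m,T}:=\bigl\{x\in K\colon Y_n(x)\ge f(n)\text{ for }n=m,\dots,T\bigr\}.
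\]
By \eqref{E:one-point},
\begin{equation}\label{E:bad}
E\,\mu_T(K\smallsetminus G_{m,T})\le C\,P^b\bigl(R_n<f(n)\text{ for some }n\ge m\bigr).
\end{equation}
Since $\JJ_\phi<\infty$, Theorem~\ref{thm-DE} shows that the right-hand side tends to zero as $m\to\infty$.

Let $\nu$ be the restriction of~$\mu_T$ to~$G_{m,T}$ and consider the energy
\[
\EE_{m,T}:=\iint_{|x-y|\le\e^{-m}}\frac{\nu(\mathrm dx)\,\nu(\mathrm dy)}{\phi(|x-y|\vee\e^{-T})^2}.
\]
To a pair $(x,y)$ in this integral assign the least integer $n\le T$ with $|x-y|\ge2\e^{-n}$, or $n:=T$ if there is none. Then $n\ge m$ and $\e^{-n}\le|x-y|\vee\e^{-T}\le2\e^{1-n}$. So the pairs with a given~$n$ have Lebesgue measure at most $C\e^{-2n}$, and on them the integrand is at most $\e^{2g(n)}$. Lemma~\ref{lemma-two} with $a:=f(n)$ gives
\begin{equation}\label{E:energy}
E\,\EE_{m,T}\le C\sum_{n=m}^T\e^{-2n}\,\e^{2g(n)}\sqrt n\,\e^{2n-f(n)}\le C\sum_{n\ge m}\sqrt n\,\e^{-n^{1/4}}.
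\end{equation}
Define
\[
\xi_m:=\liminf_{T\in\T}\Bigl[\mu_T(K\smallsetminus G_{m,T})+\EE_{m,T}^{1/2}\Bigr].
\]
By \eqref{E:bad}, \eqref{E:energy} and Fatou's lemma, $E\xi_m\to0$. Hence $\liminf_{m\to\infty}\xi_m=0$ a.s.

Now let $O_1,\dots,O_N$ be open sets with diameters $r_i\in(0,\e^{-m}]$. Once $\e^{-T}\le\min_ir_i$, restricting the energy integral to $O_i\times O_i$ shows that $\nu(O_i)\le\phi(r_i)\,\EE_{m,T}^{1/2}$. Therefore
\[
\mu_T\Bigl(\bigcup_iO_i\Bigr)\le\mu_T(K\smallsetminus G_{m,T})+\EE_{m,T}^{1/2}\sum_i\phi(r_i).
\]
By Lemma~\ref{lemma-dom}, a.s.\ on~$\Omega_b$ we have, for all~$m$ and all such families at once,
\[
Z\Bigl(V\cap\bigcup_iO_i\Bigr)\le C\,\xi_m\Bigl(1+\sum_i\phi(r_i)\Bigr).
\]
This extends to countable families by letting $N\to\infty$. So every Borel set $A\subseteq V$ with $\HH^\phi(A)<\infty$ obeys $Z(A)\le C\xi_m(1+\HH^\phi(A))$ for all~$m$, and thus $Z(A)=0$.
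\end{proof}

\subsection{The divergent case}

\begin{proof}[Proof of Proposition~\ref{prop-key}(2)]
Call $t\ge2$ a \emph{low time} of a path $\omega$ if
\[
t^{1/4}\le\omega_t\le\tfrac13\,g(t-2).
\]
Let $A$ be the set of $x\in V$ for which $Y_\cdot(x)$ has arbitrarily large low times.

We first show that $A$ has full mass. Since $\JJ_\phi=\infty$, Theorem~\ref{thm-DE}, applied to $t^{1/4}$ and to $g(t-2)$, shows that $R$ a.s.\ has arbitrarily large low times. For integers $2\le m\le N$, let $O_{m,N}$ be the set of $x\in V$ for which $Y_\cdot(x)$ has no low time in $[m,N]$. This set is open by continuity and the compactness of $[m,N]$. Lemma~\ref{lemma-dom}, Fatou's lemma and \eqref{E:one-point} give
\[
E\bigl[Z(O_{m,N})\,;\,\Omega_b\bigr]\le C\,P^b\bigl(R\text{ has no low time in }[m,N]\bigr)\underset{N\to\infty}\longrightarrow0 .
\]
As $V\smallsetminus A=\bigcup_m\bigcap_{N\ge m}O_{m,N}$, the set $A$ is Borel and $Z(V\smallsetminus A)=0$ a.s.\ on~$\Omega_b$.

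To cover $A$, call a pair $(n,z)$ with $n\ge1$ and $z\in\Lambda_n$ \emph{selected} if
\[
g(n)\ge3n^{1/4}\qquad\text{and}\qquad Y_n(z)-\Delta_{n,z}\le g(n)/3 .
\]
If $x\in V\cap B(z,\e^{-n}/2)$ and $Y_\cdot(x)$ has a low time in $[n+1,n+2]$, then $(n,z)$ is selected, by \eqref{E:cell} and the monotonicity of~$g$. So, for every~$m$, the discs $B(z,\e^{-n}/2)$ with $(n,z)$ selected and $n\ge m$ cover~$A$.

We have $E\e^{-2Y_n(z)}=\e^{-2b-2n}$. By Lemma~\ref{lemma-field}(c) and Markov's inequality, $(n,z)$ is therefore selected with probability at most $C\e^{2g(n)/3-2n}$. Since $\phi(\e^{-n})=\e^{-g(n)}$,
\[
E\sum_{(n,z)\text{ selected}}\phi(\e^{-n})\le C\sum_{n\colon g(n)\ge3n^{1/4}}\e^{-g(n)/3}\le C\sum_{n\ge1}\e^{-n^{1/4}}<\infty .
\]
The sum on the left is thus finite a.s. Its tails tend to zero, and so $\HH^\phi(A)=0$.
\end{proof}

\section{Proofs of the two lemmas}\label{sec-5}

\begin{proof}[Proof of Lemma~\ref{lemma-barrier}]
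Let $\tau:=\inf\{t\ge0\colon\min_{x\in K}Y_t(x)\le0\}$. By the continuity of $H$ and~$X$, both $P(\max_K|H|>b)$ and $P(\tau\le2)$ tend to zero as $b\to\infty$. If $\tau\in(n+1,n+2]$ for an integer $n\ge1$, then by \eqref{E:cell} some $z\in\Lambda_n$ satisfies
\begin{equation}\label{E:first}
\min_{s\le n}Y_s(z)>0\qquad\text{and}\qquad Y_n(z)\le\Delta_{n,z}.
\end{equation}
The process $Y_\cdot(z)$ is a Brownian motion with drift~$2$ started at~$b$. By Girsanov's theorem and the reflection principle, on the first event in \eqref{E:first} the density of $Y_n(z)$ at $y>0$ is
\[
\e^{2(y-b)-2n}\,\frac{\e^{-(y-b)^2/(2n)}}{\sqrt{2\pi n}}\bigl(1-\e^{-2by/n}\bigr)\le b\,\e^{-2b}\,\e^{-2n}\,n^{-3/2}\,y\,\e^{2y}.
\]
Using the independence in Lemma~\ref{lemma-field}(c) and a union bound, we get
\[
P(2<\tau<\infty)\le b\,\e^{-2b}\Bigl(\sum_{n\ge1}|\Lambda_n|\,\e^{-2n}n^{-3/2}\Bigr)\,E\int_0^{|\Delta|}y\,\e^{2y}\dd y .
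\]
The last two factors are finite and do not depend on~$b$, so this tends to zero as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma-two}]
Let $\widetilde W_T(x)\ge W_T(x)$ be defined as $W_T(x)$, except that $Y_t(x)>0$ is required only for $t\in[n,T]$. Put
\[
w(x):=Y_n(x)^+\,\e^{2X_n(x)-2n}=Y_n(x)^+\,\e^{2b+2n-2Y_n(x)}.
\]
We claim that
\[
E\bigl[\widetilde W_T(x)\widetilde W_T(y)\,\big|\,X_n(x),X_n(y)\bigr]=w(x)\,w(y).
\]
This is trivial for $n=T$. Otherwise it follows from Lemma~\ref{lemma-field}(b) and from \eqref{E:Doob}, applied with $\mathcal A$ the whole path space to the increments after time~$n$ at each of the two points. Since $u\e^{-2u}\le\e^{-u}$, we have $w(y)\le\e^{2b+2n-a}$ on $\{Y_n(y)\ge a\}$. By Girsanov's theorem, $Ew(x)=E(b-X_n(x))^+\le b+\sqrt n$. The product of these two bounds gives the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKNSW} J.~Barral, A.~Kupiainen, M.~Nikula, E.~Saksman and C.~Webb, Basic properties of critical lognormal multiplicative chaos, \emph{Ann. Probab.} \textbf{43} (2015), 2205--2249.

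\bibitem{Berestycki} N.~Berestycki, An elementary approach to Gaussian multiplicative chaos, \emph{Electron. Commun. Probab.} \textbf{22} (2017), no.~27.

\bibitem{BGL} M.~Biskup, S.~Gufler and O.~Louidor, On support sets of the critical Liouville Quantum Gravity, arXiv:2406.02814 (version of June 2024).

\bibitem{BL} M.~Biskup and O.~Louidor, Conformal symmetries in the extremal process of two-dimensional discrete Gaussian Free Field, \emph{Commun. Math. Phys.} \textbf{375} (2020), 175--235.

\bibitem{BDK} D.~Buraczewski, P.~Dyszewski and K.~Kolesko, Local fluctuations of critical Mandelbrot cascades, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55} (2019); arXiv:1604.03328.

\bibitem{DRSV1} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas, Critical Gaussian multiplicative chaos: convergence of the derivative martingale, \emph{Ann. Probab.} \textbf{42} (2014), 1769--1808.

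\bibitem{DRSV2} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas, Renormalization of critical Gaussian multiplicative chaos and KPZ relation, \emph{Commun. Math. Phys.} \textbf{330} (2014), 283--330.

\bibitem{DS} B.~Duplantier and S.~Sheffield, Liouville quantum gravity and KPZ, \emph{Invent. Math.} \textbf{185} (2011), 333--393.

\bibitem{DE} A.~Dvoretzky and P.~Erd\H os, Some problems on random walk in space, in: \emph{Proc. Second Berkeley Symposium on Mathematical Statistics and Probability}, Univ. of California Press, 1951, 353--367.

\bibitem{HMP} X.~Hu, J.~Miller and Y.~Peres, Thick points of the Gaussian free field, \emph{Ann. Probab.} \textbf{38} (2010), 896--926.

\bibitem{JS} J.~Junnila and E.~Saksman, Uniqueness of critical Gaussian chaos, \emph{Electron. J. Probab.} \textbf{22} (2017), no.~11.

\bibitem{Kahane} J.-P.~Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} \textbf{9} (1985), 105--150.

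\bibitem{Lacoin1} H.~Lacoin, Critical Gaussian Multiplicative Chaos revisited, arXiv:2209.06683.

\bibitem{Lacoin2} H.~Lacoin, Critical Gaussian Multiplicative Chaos for singular measures, arXiv:2304.05781.

\bibitem{MP} P.~M\"orters and Y.~Peres, \emph{Brownian Motion}, Cambridge University Press, 2010.

\bibitem{Powell} E.~Powell, Critical Gaussian chaos: convergence and uniqueness in the derivative normalisation, \emph{Electron. J. Probab.} \textbf{23} (2018); arXiv:1704.06058.

\end{thebibliography}

\end{document}
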